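# Homological stability for automorphism groups of direct powers: a uniform theorem and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gandini and Wahl proved homological stability for $\operatorname{Aut}(A\times G^n)$ when $A$ and $G$ are right-angled Artin groups. This was a case of the conjecture that $\operatorname{Aut}(G^n)$ is homologically stable for every finitely generated group $G$. We prove stability, in a linear range independent of the groups, for every group $A$ and every finitely generated $G$ that is a finite product of directly indecomposable groups. We also show that the last hypothesis cannot be dropped, so the conjecture is false in general. In fact, every non-decreasing sequence of non-negative integers is the sequence of first Betti numbers of $\operatorname{Aut}(G^n)$ for some 2-generator group $G$.

## 1. Introduction

Put $\Gamma_n=\operatorname{Aut}(A\times G^n)$, and let $\Gamma_n\to\Gamma_{n+1}$ be the map $f\mapsto f\times\mathrm{id}_G$. Randal-Williams and Wahl conjectured that $H_i(\operatorname{Aut}(G^n);\mathbb Z)$ is independent of $n$ for $n\gg i$, for every finitely generated group $G$. See the introduction of [GW], which quotes this as Conjecture 5.16 of an early version of [RW].

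To my knowledge, the known cases are the following.

* $G$ is finitely generated abelian, by van der Kallen [vdK] and Warfield [Wa]; see [GW, Proposition 5.2].
* $G$ is centreless and directly indecomposable, or a finite product of such groups, by Johnson [Jo] and Hatcher–Wahl [HW].
* $A$ and $G$ are right-angled Artin groups (RAAGs), by Gandini–Wahl [GW]. They obtain surjectivity for $i\le\frac{n-1}2$ and isomorphism for $i\le\frac{n-2}2$, with $n+1$ in place of $n$ when $G$ is centreless.

**Theorem A.** *Let $A$ be any group. Let $G$ be a finitely generated group that is a direct product of finitely many directly indecomposable groups. The following hold with $s=2$.*

1. *$H_i(\Gamma_n;\mathbb Z)\to H_i(\Gamma_{n+1};\mathbb Z)$ is surjective for $i\le\frac{n-s}2$ and an isomorphism for $i\le\frac{n-s-1}2$.*
2. *For the commutator subgroups, $H_i(\Gamma_n';\mathbb Z)\to H_i(\Gamma_{n+1}';\mathbb Z)$ is surjective for $i\le\frac{n-s-1}3$ and an isomorphism for $i\le\frac{n-s-3}3$.*
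3. *Let $F$ be a coefficient system of degree $d$ at $N$ for the pair $(A\times G^s,G)$, in the sense of [RW], and put $F_n=F(A\times G^n)$. For $n>N+s$, the map $H_i(\Gamma_n;F_n)\to H_i(\Gamma_{n+1};F_{n+1})$ is surjective for $i\le\frac{n-s}2-d$ and an isomorphism for $i\le\frac{n-s}2-d-1$.*

*One may take $s=1$ if $Y\times G\cong A\times G^2$ implies $Y\cong A\times G$. This holds when $A$ and $G$ are RAAGs. In (1) and (2) one may take $s=0$ if $G$ is centreless.*

Thus Theorem A contains the main theorem of [GW], with the same ranges. It does not improve the better ranges known for the special case $\mathrm{GL}_n(\mathbb Z)$.

The hypothesis on $G$ is mild. If a finitely generated group violates it, there are non-trivial subgroups $D_1,D_2,\dots$ such that every $D_1\times\dots\times D_k$ is a direct factor. Almost all the $D_i$ are then perfect. This is impossible in:

* a residually solvable group, which has no non-trivial perfect subgroup;
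* a linear group, by the chain condition on centralisers;
* a hyperbolic group or a group of finite virtual cohomological dimension, where torsion subgroups have bounded order and free abelian subgroups have bounded rank.

So Theorem A covers all finitely generated groups in these classes. They include finite, polycyclic, Coxeter, braid and surface mapping class groups.

**Theorem B.** *Let $0\le\beta_1\le\beta_2\le\cdots$ be integers. There is a perfect, centreless, 2-generator group $G$ with*
$$\dim H_1(\operatorname{Aut}(G^n);\mathbb Q)=\beta_n\qquad\text{for all }n\ge1 .$$
*For $\beta_n=n$, the map $H_i(\operatorname{Aut}(G^n))\to H_i(\operatorname{Aut}(G^{n+1}))$ is not surjective for any $1\le i\le n+1$, integrally or rationally.*

For this group, stability fails in every positive degree. I do not know whether a finitely presented counterexample exists.

**Sources of ideas.** Sections 2 and 3 combine Fitting's calculus of normal endomorphisms [Fi] with Bass's stable range, which Warfield [Wa] applied to cancellation of groups. Section 4 adapts an induction of van der Kallen [vdK] and arguments of Charney [Ch] and Mirzaii–van der Kallen [MvdK]. The use of triangle groups for rigidity in Section 5 comes from Bumagin–Wise [BW]. The groupoids of Section 6 are essentially the universal $(k,k)$-dynamical systems of [AEK]. The min–max argument there is an integer-valued form of Marks's games [Ma] and of round elimination [B+].

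## 2. Homomorphisms modulo the centre

In Sections 2–4, $G\neq1$ is a finite product of directly indecomposable groups. We use finite generation only through the assumption that the image $M$ of $Z(G)$ in $G^{\mathrm{ab}}$ is finitely generated. We often use the fact that a direct factor of $P$ is also a direct factor of every subgroup containing it.

Write $0$ for a trivial homomorphism and $1$ for an identity. If $f,g\colon H\to K$ have commuting images, write $f+g$ for their pointwise product. Composition distributes over such sums on both sides.

A homomorphism is *central* if its image is central. Central homomorphisms can be added to or subtracted from any homomorphism. Write $f\equiv g$ if $f$ and $g$ agree modulo $Z(K)$, or equivalently if $f=g+u$ with $u$ central.

In Sections 2 and 3, a *map* is a homomorphism that carries centre into centre. Surjections, central homomorphisms and inclusions of direct factors are maps. Sums and composites of maps are maps, and both operations respect $\equiv$.

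An endomorphism $\phi$ is *normal* if $\phi+\phi'=1$ for some endomorphism $\phi'$, its *complement*. Normal endomorphisms are maps. An endomorphism congruent to a normal one is normal.

**Lemma 2.1.** *Let $\phi,\chi$ be normal endomorphisms of $H$. Then $\phi\chi$ is normal, $\phi^2\equiv\phi$, and $\phi\chi\equiv\chi\phi$. If $\phi\chi\equiv0$, then $\phi+\chi$ is defined and normal.*

*Proof.* The complement of $\phi\chi$ is $\phi\chi'+\phi'$. Writing each element $y$ as $\phi(y)\phi'(y)$ gives
$$[\phi x,y]=[\phi x,\phi y]=[x,\phi y]=\phi[x,y].$$
Hence $[\phi^2x,y]=[\phi x,y]$ and $[\phi\chi x,y]=[\chi x,\phi y]=[\chi\phi x,y]$ for all $x,y$. This proves the two congruences. It also shows that the images commute when $\phi\chi\equiv0$. In that case $\phi+\chi\equiv\phi+\phi'\chi$, which has complement $\phi'\chi'$. ∎

So normal endomorphisms induce commuting projections of $H/Z(H)$ onto direct factors. Their congruence classes form a Boolean algebra $\mathcal B(H)$, in which meet is composition.

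Suppose $v\colon H\to P$ and $\pi\colon P\to H$ are maps with $\pi v\equiv1$ and $v\pi$ normal. Since $v\equiv v\pi v$, the image of $v$ commutes with that of $(v\pi)'$. Therefore
$$v\phi\pi\text{ is normal whenever }\phi\text{ is normal,}\tag{2.1}$$
with complement $v\phi'\pi+(v\pi)'$. If $\pi v=1$, then $b\mapsto vb\pi$ identifies $\mathcal B(H)$ with the set of elements of $\mathcal B(P)$ below $v\pi$; the inverse is $c\mapsto\pi cv$. In particular, $\mathcal B(H\times K)=\mathcal B(H)\times\mathcal B(K)$.

A map $f\colon G\to G$ induces an endomorphism $[f]$ of $M$. Let $R$ be the subring of $\operatorname{End}(M)$ spanned by all the $[f]$. The classes of central endomorphisms form a two-sided ideal $J$ of $R$.

If $u$ is central and $[u]=0$, then $u(G)\le Z(G)$, $u(Z(G))\le G'$ and $u(G')=1$. Thus $u^3=0$, and so:
$$\text{if } f\equiv1\text{ and }[f]=1,\text{ then } f\text{ is an automorphism.}\tag{2.2}$$
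The same holds for every power of $G$.

The ring $R$ is a finite $\mathbb Z$-algebra. Call a tuple in $R$ *unimodular* if it generates $R$ as a left ideal. Bass's theorem [Ba, V.3.5] gives:

**(SR)** *If $(y_1,y_2,y_3)$ is unimodular, then so is $(y_1+t_1y_3,\ y_2+t_2y_3)$ for some $t_1,t_2\in R$.*

**Lemma 2.2.** *$\mathcal B(G)$ is finite.*

*Proof.* We may assume that $G$ is indecomposable. The classes of normal endomorphisms generate a commutative subring of $R/J$. This subring is Noetherian, so it has finitely many idempotents. Thus $\phi\mapsto[\phi]+J$ is a homomorphism from $\mathcal B(G)$ to a finite Boolean algebra.

If $\mathcal B(G)$ is infinite, the kernel contains a class other than $0$ and $1$. After subtracting a central endomorphism, we may represent this class by $\phi$ with $[\phi]=0$. The endomorphisms $\phi$ and $\phi'$ commute under composition, $\phi\phi'$ is central, and $\phi(Z(G))\le G'$. Hence $\phi^3\phi'^2=(\phi\phi')\phi(\phi\phi')=0$.

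Write $1=(\phi+\phi')^4=e+e'$, where
$$e=\phi^4+4\phi^3\phi',\qquad e'=6\phi^2\phi'^2+4\phi\phi'^3+\phi'^4 .$$
Then $ee'=e'e=0$, so $G=e(G)\times e'(G)$. Both factors are non-trivial because $e\equiv\phi$. This is a contradiction. ∎

## 3. Cancellation and general position

A *weak splitting* in $P$ is a pair of maps $v\colon G\to P$ and $\pi\colon P\to G$ with $\pi v\equiv1$ and $v\pi$ normal. This condition depends only on the congruence classes of $v$ and $\pi$.

The pair is a *splitting* if moreover $\pi v=1$. Equivalently, $\pi v=1$ and $v(G)$ is normal in $P$; then $P=v(G)\times\ker\pi$. In this case we call $v$ *split*. The standard splittings in a product $B\times G^r$ are denoted $(e_i,p_i)$.

**Lemma 3.1.** *Let $(w_j,\pi_j)$, $1\le j\le r-1$, be splittings in $P=B\times G^r$. There is a weak splitting $(t,\tau)$ with $t(G)\le G^r$ and $\tau(B)=1$, such that $\pi_jt\equiv0$ and $\tau w_j\equiv0$ for all $j$.*

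*Proof.* For $b\in\mathcal B(H)$ and $c\in\mathcal B(K)$, write $b\sim c$ if there are maps $f\colon H\to K$ and $g\colon K\to H$ such that $gf$ represents $b$ and $fg$ represents $c$. Since $b$ and $c$ are idempotent, this is an equivalence relation. For any splitting $(w,\pi)$ we have $b\sim wb\pi$.

Suppose an equivalence class contains exactly $k$ atoms of $\mathcal B(G)$. For each splitting $(w,\pi)$, it then contains exactly $k$ atoms of $\mathcal B(P)$ below $w\pi$. The standard splittings supply $rk$ distinct atoms in the class. At least $k$ of them lie below none of the $w_j\pi_j$.

We can therefore assign to the atoms $b$ of $\mathcal B(G)$ distinct atoms $c_b\sim b$, each below some $e_ip_i$ and disjoint from every $w_j\pi_j$. Represent $b$ by $\phi_b$, and represent $c_b$ by an endomorphism $\chi_b$ of the form $e_i\phi p_i$. Let $f_b,g_b$ witness $b\sim c_b$, and put
$$t=\sum_b\chi_bf_b\phi_b,\qquad\tau=\sum_b\phi_bg_b\chi_b .$$
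By Lemmas 2.1 and 2.2 these sums are defined, $\tau t\equiv\sum\phi_b\equiv1$, and $t\tau\equiv\sum\chi_b$ is normal. (If $G$ is abelian, the sums are empty and $0\equiv1$ on $G$.) Finally, $\pi_j\chi_b=\pi_j(w_j\pi_j)\chi_b\equiv0$, and likewise $\chi_bw_j\equiv0$. ∎

**Lemma 3.2.** *Let $(e,p)$ be a splitting and $(v,\pi)$ a weak splitting in $P$, with $pv\equiv0$ and $\pi e\equiv0$. Then $\alpha e\equiv v$ for some $\alpha\in\operatorname{Aut}(P)$.*

*Proof.* Use $(e,p)$ to write $P=G\times Y$. After changing $v$ and $\pi$ by central maps, we may assume that they form a weak splitting in $Y$. Write $\pi v=1-x$ with $x$ central, and put $\phi=v\pi$. Then
$$\phi'v=vx,\qquad\pi\phi'=x\pi,\qquad\phi\phi'=vx\pi .$$
In each row of the matrix
$$\alpha=\begin{pmatrix}-x&(1+x)\pi\\ v&\phi'\end{pmatrix}$$
the entries have commuting images. So $\alpha$ is an endomorphism of $G\times Y$. The identities above give
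$$\alpha^2=\begin{pmatrix}x^2+(1+x)(1-x)&-x(1+x)\pi+(1+x)x\pi\\ -vx+vx&\phi+\phi\phi'+\phi'\phi'\end{pmatrix}=1 .$$
Its first column is congruent to $v$. ∎

**Proposition 3.3 (cancellation).** *If $Y\times G\cong A\times G^r$ with $r\ge3$, then $Y\cong A\times G^{r-1}$.*

*Proof.* Enlarging $A$, we may take $r=3$. Let $(w,\pi)$ be a splitting in $P=A\times G^3$. We must show that $P/w(G)\cong A\times G^2$, and we are free to move the splitting by automorphisms of $P$.

Apply Lemma 3.1 to $(w,\pi)$ and $(e_1,p_1)$, obtaining $(t,\tau)$. Lemma 3.2 gives automorphisms $\alpha,\beta$ with $\alpha w\equiv t\equiv\beta e_1$. So we may assume that $w\equiv e_1$. With $y_i=[p_iw]$, the column $(y_1,y_2,y_3)$ is then congruent to $(1,0,0)$ modulo $J$.

Let $p$ be the projection onto $A\times e_3(G)$, and put $y=[\pi pw]$. Then $[\pi e_1]y_1+[\pi e_2]y_2+y=1$. Multiplying on the left by $1-y_1$ and adding $y_1$ shows that $(y_1,y_2,(1-y_1)y)$ is unimodular. Since $1-y_1\in J$, (SR) gives central endomorphisms $u_1,u_2$ such that $(y_1+[u_1]y,\ y_2+[u_2]y)$ is unimodular. The endomorphism $1+(e_1u_1+e_2u_2)\pi p$ is an automorphism, because its second summand is central with square zero. After applying it, $(y_1,y_2)$ is unimodular and still $w\equiv e_1$.

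Next we find $g\in\mathrm{GL}_3(R)$, congruent to $1$ modulo $J$, that carries $(y_1,y_2,y_3)$ to $(1,0,0)$. First add a $J$-linear combination of $y_1,y_2$ to $y_3$, so that $y_3$ becomes $1-y_1$. Let $T$ add the third coordinate to the first, producing $(1,y_2,y_3)$. Let $E$ clear the last two coordinates using the first. Then $T^{-1}ET$ is congruent to $1$ modulo $J$ and produces $(1,0,0)$.

Both $g$ and $g^{-1}$ lift to endomorphisms of $G^3$ congruent to $1$. By (2.2), these lifts are automorphisms. Applying the lift of $g$, we get $p_1w\equiv1$ and $[p_1w]=1$. So $p_1w$ is an automorphism, and $P=w(G)\times\ker p_1$. ∎

*Remark.* The bound $r\ge3$ is sharp. Let $G_\pm=(\mathbb Z/7\times\mathbb Z/11)\rtimes\mathbb Z$, with the generator acting by $(2^{\pm1},3)$. This action is an isomorphism invariant up to inversion, so $G_+\not\cong G_-$. Change the basis of $\mathbb Z^2$ by a matrix in $\mathrm{SL}_2(\mathbb Z)$ congruent to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ modulo 3 and to $1$ modulo 5. This gives $G_+\times G_+\cong G_+\times G_-$.

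**Lemma 3.4.** *Let $(v,\rho)$ be a weak splitting in $Y=A\times G^2$, and write $\rho v=1-x$. There are a central $u\colon G\to Y$ and a map $\tilde\rho\equiv\rho$ such that $(v+ux,\tilde\rho)$ is a splitting.*

*Proof.* Put $\rho_1=(1+x)\rho$ and $\xi=[x]^2$, so that $[\rho_1v]=1-\xi$. For $i=1,2$ put $y_i=[p_iv]$ and $h_i=[\rho_1e_i]$. Let $y_3=1-h_1y_1-h_2y_2$, and take $t_1,t_2$ from (SR).

Choose central endomorphisms $u_i$ with $[u_i]=t_i[x]$. Put $u=e_1u_1+e_2u_2$ and $\tilde v=v+ux$. Then
$$[p_i\tilde v]=y_i+t_i\xi,\qquad[\rho_1\tilde v]-h_1[p_1\tilde v]-h_2[p_2\tilde v]=y_3-\xi .$$
The left ideal generated by these elements contains both $y_i+t_iy_3$, so it is $R$. Write $\sum_f\lambda_f[f\tilde v]=1$, where $f$ runs over $p_1,p_2,\rho_1$.

Put $\eta=1-[\rho\tilde v]\in J$, and choose central $u_f$ with $[u_f]=\eta\lambda_f$. The map $\rho_2=\rho+\sum_fu_ff$ satisfies $\rho_2\equiv\rho$ and $[\rho_2\tilde v]=1$. By (2.2) we may take $\tilde\rho=(\rho_2\tilde v)^{-1}\rho_2$. ∎

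**Proposition 3.5 (general position).** *Let $Y\cong A\times G^r$, with $r\ge2$, be a direct factor of $P$, and let $w\colon G\to P$ be split. There is a decomposition $Y=G_1\times Y_1$ with $G_1\cong G$, such that $w(G)\cap Y_1=1$ and $w(G)\times Y_1$ is a direct factor of $P$.*

*Proof.* Write $P=B\times Y$ and choose a splitting $(w,\pi)$, with components $w_B,w_Y$ and $\pi_B,\pi_Y$. Put $\phi=\pi_Yw_Y$ and $\psi=\pi_Bw_B$, so that $\phi+\psi=1$. The endomorphism $w_Y\pi_Y$ of $Y$ is normal. By Lemma 2.1, $w\pi$ commutes with the two projections modulo the centre. Hence $w_Y\psi\equiv0$ and $\psi\pi_Y\equiv0$.

Lemma 3.1 gives a weak splitting $(t,\tau)$ in $Y$ with $\pi_Yt\equiv0$ and $\tau w_Y\equiv0$. Since $t\equiv(w\pi)'t$, the group $t(G)$ commutes with $w(G)$, and hence with $w_Y(G)$. We may therefore form
$$v=w_Y+t\psi,\qquad\rho=\pi_Y+\psi\tau .$$
We have $\rho v\equiv\phi+\psi=1$ and $v\rho\equiv w_Y\pi_Y+t\psi\tau$. The latter is normal by (2.1) and Lemma 2.1. So $(v,\rho)$ is a weak splitting in $Y$.

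Write $\rho v=1-x$. Then $(\rho+x\pi_Y)v=1-z\psi$, where $z=x-x\pi_Yt$ is central. Apply Lemma 3.4 to $(v,\rho+x\pi_Y)$. We obtain a splitting $(\tilde v,\tilde\rho)$ in $Y$ with
$$\tilde\rho\equiv\rho,\qquad\tilde v=w_Y+\tilde t\psi,\qquad\tilde t=t+uz .$$
Put $G_1=\tilde v(G)$ and $Y_1=\ker\tilde\rho$.

Extend $\pi_B$ and $\tilde\rho$ to $P$ using the projections, and let $\pi_0=\pi_B+\phi\tilde\rho$. Since $\tilde\rho w_Y\equiv\phi$, we have $\pi_0w=1-x_0$ with $x_0$ central. Set
$$\pi_1=\pi_0+x_0\tilde\rho+x_0\tilde\rho\,\tilde t\,\pi_B .$$
Then $\pi_1w=1-x_0+x_0\tilde\rho\tilde v=1$ and $\pi_1(Y_1)=1$. Thus $P=w(G)\times\ker\pi_1$, and $Y_1$ is a direct factor of $\ker\pi_1$. ∎

## 4. Connectivity and the proof of Theorem A

Fix $A$, and fix $s\in\{1,2\}$ such that
$$Y\times G\cong A\times G^r\text{ with }r>s\quad\Longrightarrow\quad Y\cong A\times G^{r-1}.\tag{C}$$
By Proposition 3.3 we can always take $s=2$, and we can take $s=1$ under the additional hypothesis in Theorem A.

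Write $|\sigma|$ for the number of vertices of a simplex. By convention, "$(-1)$-connected" means non-empty, and "$d$-connected" is no condition for $d\le-2$. We use the following standard lemma.

**Lemma 4.1.** *Let $K_0$ be a full subcomplex of $K$, and let $K_j$ consist of the simplices with at most $j$ vertices outside $K_0$. Suppose that $K_0\cap\operatorname{Lk}\tau$ is $(m-|\tau|)$-connected for every simplex $\tau$ disjoint from $K_0$ with $|\tau|>j$. Then $(K,K_j)$ is $m$-connected.*

*Proof.* For $i>j$, we obtain $K_i$ from $K_{i-1}$ by attaching the contractible complexes $\tau*(K_0\cap\operatorname{Lk}\tau)$ with $|\tau|=i$. They are attached along the $(m-1)$-connected complexes $\partial\tau*(K_0\cap\operatorname{Lk}\tau)$. ∎

Let $U(P)$ be the complex whose vertices are the split maps $G\to P$. Vertices $w_1,\dots,w_k$ span a simplex if together they embed $G^k$ as a direct factor. For a direct factor $Y$ of $P$ and a possibly empty simplex $\sigma$, let $L(Y,\sigma)$ be the full subcomplex of $\operatorname{Lk}\sigma$ on the vertices with image in $Y$.

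**Proposition 4.2.** *If $Y\cong A\times G^r$ and $r\ge|\sigma|+2m+s+2$, then $L(Y,\sigma)$ is $m$-connected.*

*Proof.* We use induction on $m\ge-1$. Let $\sigma=\{w_1,\dots,w_k\}$ and $D_j=w_1(G)\times\dots\times w_j(G)$.

For $m=-1$, we construct $Y=Y_0\ge Y_1\ge\dots\ge Y_k$ such that $Y_j\cong A\times G^{r-j}$ and $D_j\times Y_j$ is a direct factor of $P$. To obtain $Y_j$, apply Proposition 3.5 to the images of $Y_{j-1}$ and $w_j$ in $P/D_{j-1}$, and then use (C). Since $r-k\ge s\ge1$, there is a split map $G\to Y_k$. It is a vertex of $L(Y,\sigma)$.

Let $m\ge0$. Choose a vertex $e$ of $L=L(Y,\sigma)$ and write $P=e(G)\times D$ with $D\ge D_k$. Then $Y=e(G)\times Y^-$, where $Y^-=Y\cap D$. By (C), $Y^-\cong A\times G^{r-1}$. The full subcomplex $L_0=L(Y^-,\sigma)$ lies in the link of $e$ in $L$, so its inclusion in $L$ is null-homotopic.

For a non-empty simplex $\tau$ of $L$ disjoint from $L_0$, we have $L_0\cap\operatorname{Lk}_L\tau=L(Y^-,\sigma\cup\tau)$. This complex is $(m-|\tau|)$-connected by induction, because
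$$r-1\ge|\sigma|+|\tau|+2(m-|\tau|)+s+2 .$$
By Lemma 4.1, $(L,L_0)$ is $m$-connected. Hence so is $L$. ∎

Put $c(n)=\lfloor(n-s-2)/2\rfloor$, and note that $c(n-j)+j=c(n+j)$. By Proposition 4.2, $U(A\times G^n)$ is $c(n)$-connected.

Let $S(P)$ be the flag complex whose vertices are the splittings in $P$, with $(v_1,\pi_1)$ and $(v_2,\pi_2)$ adjacent when $\pi_1v_2=0=\pi_2v_1$. A simplex $x$ gives a decomposition
$$P=C_x\times\prod_{(v,\pi)\in x}v(G),\qquad C_x=\bigcap_{(v,\pi)\in x}\ker\pi ,$$
and its link is $S(C_x)$.

**Proposition 4.3.** *$S(A\times G^n)$ is $c(n)$-connected.*

*Proof.* Put $P=A\times G^n$, $S=S(P)$, $U=U(P)$ and $l=c(n)$. We use induction on $n$. The cases $l\le-1$ are clear, so assume $l\ge0$.

If $P\cong G^j\times C$ with $j\ge1$, then $U(C)$ and $S(C)$ are $c(n-j)$-connected. For $n-j\ge s$ this follows from (C), Proposition 4.2 and induction. For $n-j<s$ there is nothing to prove.

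Let $\sigma$ be a simplex of $U$ with $k\ge1$ vertices. Write $P=D\times C$, where $D$ is the product of their images. Let $S_\sigma$ be the full subcomplex of $S$ on the splittings $(v,\pi)$ with $\pi(D)=1$. It contains $S(C)$ as a full subcomplex.

Composing $v$ with the projection to $C$ defines a retraction $S_\sigma\to S(C)$ that preserves and reflects adjacency. So if $x$ is a simplex of $S_\sigma$ disjoint from $S(C)$, then $S(C)\cap\operatorname{Lk}x$ is the link in $S(C)$ of a simplex with $|x|$ vertices. This link is $c(n-k-|x|)$-connected. Lemma 4.1 gives:
$$(S_\sigma,S(C))\text{ is }c(n-k+1)\text{-connected, and hence }S_\sigma\text{ is }c(n-k)\text{-connected.}\tag{4.1}$$

Let $K\subset S*U$ consist of the simplices $x*\sigma$ with $\pi w=0$ for all $(v,\pi)\in x$ and $w\in\sigma$. Either part may be empty. Both $S$ and $U$ are full subcomplexes of $K$, and
$$U\cap\operatorname{Lk}_Kx=U(C_x),\qquad S\cap\operatorname{Lk}_K\sigma=S_\sigma .$$
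Lemma 4.1, applied with $K_0=U$, shows that $(K,U)$ is $l$-connected. Therefore $K$ is $l$-connected.

Now take $K_0=S$ and $j=1$. Since $c(n-k)\ge l+1-k$ for $k\ge2$, the pair $(K,K_1)$ is $(l+1)$-connected. Therefore
$$K_1=S\cup\bigcup_{w}\,w*S_{\{w\}}$$
is $l$-connected, where $w$ runs over the vertices of $U$.

By (4.1) with $k=1$, the $l$-skeleton of $S_{\{w\}}$ deforms into $S(C)$, which is the link of a vertex of $S$. So this skeleton is null-homotopic in $S$. It follows that the identity of $S$ extends to a retraction $S\cup K_1^{(l+1)}\to S$. Hence $S$ is $l$-connected. ∎

### Proof of Theorem A

Put $A_s=A\times G^s$. Consider the groupoid whose objects are formal products of copies of $A_s$ and $G$. Between two objects with the same number of factors of each kind, the morphisms are all group isomorphisms; there are no other morphisms. This groupoid is symmetric monoidal, its monoid of isomorphism classes is $\mathbb N^2$, and its stabilisation maps are injective. Quillen's bracket construction therefore gives a homogeneous category in the sense of [RW]. The coefficient systems in (3) are defined on this category.

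The associated semisimplicial set $W_n(A_s,G)$ has $p$-simplices for $p<n$. They are the embeddings $G^{p+1}\to A_s\times G^n$ together with a direct complement isomorphic to $A_s\times G^{n-p-1}$. By (C), every complement has this form. Thus $W_n(A_s,G)$ is the $(n-1)$-skeleton of the semisimplicial set of ordered simplices of $S(A\times G^{n+s})$.

We use [RW, Proposition 2.14]: if a complex is $l$-connected and the link of each simplex $x$ is $(l-|x|)$-connected, then its semisimplicial set of ordered simplices is $l$-connected. Proposition 4.3 and (C) verify this hypothesis for $l=c(n+s)$. Hence $W_n(A_s,G)$ is $\frac{n-2}2$-connected for all $n\ge1$.

Under this hypothesis, Theorem 3.1, Theorem 3.4 with Corollary 3.9, and Theorem A of [RW] give the following ranges for the groups $\operatorname{Aut}(A_s\times G^n)$.

| | surjective | isomorphism |
|---|---|---|
| constant coefficients | $i\le n/2$ | $i\le(n-1)/2$ |
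| commutator subgroups | $i\le(n-1)/3$ | $i\le(n-3)/3$ |
| degree $d$ at $N$, for $n>N$ | $i\le n/2-d$ | $i\le n/2-d-1$ |

Replacing $n$ by $n-s$ proves (1)–(3).

*Centreless groups.* Suppose first that $G$ is centreless and indecomposable. Then $\mathcal B(G)=\{0,1\}$, so each splitting $(v,\pi)$ in $P$ determines an atom $v\pi$ of $\mathcal B(P)$. Splittings with the same atom have the same complement, namely $\{g:v\pi(g)\in Z(P)\}$. Splittings with different atoms are adjacent in $S(P)$, since central maps to $G$ are trivial; so their complements are isomorphic. Hence $G$ cancels from all direct products.

Moreover, $S(A\times G^n)$ is a join of at least $n$ non-empty discrete sets. It is therefore $(n-2)$-connected, with $(n-2-|x|)$-connected links, and the argument above applies with $s=0$. For a general centreless $G$, statements (1) and (2) follow by stabilising one indecomposable factor at a time.

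*RAAGs.* Let $A$ and $G$ be RAAGs, and suppose $Y\times G\cong A\times G^2$. A RAAG is the product of its centre, which is free abelian of finite rank, and a centreless RAAG. So $Z(Y)$ is a direct factor of $Y\times G$, and hence of $Y$. Comparing ranks gives $Z(Y)\cong Z(A\times G)$. Cancelling $G/Z(G)$, one indecomposable factor at a time, gives $Y/Z(Y)\cong(A\times G)/Z(A\times G)$. Thus $Y\cong A\times G$, and $s=1$ is allowed. ∎

## 5. Realising full groups as outer automorphism groups

Here an *ample groupoid* is a second countable Hausdorff étale groupoid $\mathcal G$ whose unit space $X$ is non-empty, compact and totally disconnected. Write $\mathsf s$ and $\mathsf r$ for source and range, and put $[n]=\{1,\dots,n\}$.

Consider the continuous maps $\theta\colon X\times[n]\to\mathcal G\times[n]$ such that $\theta(x,i)=(\gamma,j)$ always has $\mathsf s(\gamma)=x$. Regard $\theta(x,i)$ as an arrow from $(x,i)$ to $(\mathsf r\gamma,j)$. Composition of arrows makes these maps into a monoid. Its group of units $F_n(\mathcal G)$ is the topological full group of $\mathcal G\times[n]^2$. Extension by the identity gives a map $F_n(\mathcal G)\to F_{n+1}(\mathcal G)$.

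**Theorem 5.1.** *For every ample groupoid $\mathcal G$ there is a perfect, centreless group $G$, generated by an element of order 2 and an element of order 3, such that*
$$\operatorname{Aut}(G^n)\cong G^n\rtimes F_n(\mathcal G)$$
*for all $n$, compatibly with stabilisation.*

### A family of rigid groups

Fix $N=1000$ and $q=1001$. In $\langle a\mid a^2\rangle*\langle b\mid b^3\rangle$, put
$$p=(ab)^2ab^{-1},\qquad t=(ab)^3ab^{-1},\qquad W_m(a,b)=\prod_{i=1}^N\bigl(p^{\,mN+i}\,t\bigr)\quad(m\ge1).$$
Let $\Delta$ be a set. For each $m\ge1$ and $\delta\in\Delta$, choose any $c_{m,\delta}\in\{1\}\cup\{a_\epsilon,b_\epsilon:\epsilon\in\Delta\}$. Define
$$H=\bigl\langle a_\delta,b_\delta\ (\delta\in\Delta)\bigm| a_\delta^2=b_\delta^3=(a_\delta b_\delta)^q=1,\ \ W_m(a_\delta,b_\delta)=c_{m,\delta}\bigr\rangle.\tag{5.1}$$

**Lemma 5.2.** *In $H$, the elements $a_\delta$ and $b_\delta$ do not commute. Suppose that $(\bar a,\bar b)\ne(1,1)$ is a pair in $H$ with*
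$$\bar a^2=\bar b^3=(\bar a\bar b)^q=W_1(\bar a,\bar b)=1 .$$
*Then there is a unique $(\delta,h)\in\Delta\times H$ with $\bar a=ha_\delta h^{-1}$ and $\bar b=hb_\delta h^{-1}$.*

*Proof.* We work in the free product of the groups $\langle a_\delta\rangle$ and $\langle b_\delta\rangle$. A *letter* is a non-trivial element of a factor.

*Step 1: small cancellation.* Record the signs of the exponents of $b$. The word $p$ reads ${+}{+}{-}$, and $t$ reads ${+}{+}{+}{-}$. Call a word $tp^jtp^{j+1}t$ a *marker*. We have three facts.

* Each marker occurs at most once among all the $W_m$, because ${+}{+}{+}$ occurs only in the displayed copies of $t$. No marker occurs in any $W_m^{-1}$, which contains no ${+}{+}$.
* Every subword of $W_m$ of length $40mN$ contains a marker, because each block $p^{mN+i}t$ has length at most $12mN+8$.
* The word $W_1(a,b^{-1})$ contains no marker and no four consecutive equal signs. It also contains no inverse marker: the gaps between occurrences of ${-}{-}{-}$ increase along it, whereas in an inverse marker they decrease.

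Each $W_m(a_\delta,b_\delta)c_{m,\delta}^{-1}$ has a cyclically reduced conjugate consisting of a *body* followed by at most one extra letter. The body is $W_m(a_\delta,b_\delta)$ with at most four letters deleted from each end. (Reduction is needed only when $c_{m,\delta}$ is $a_\delta$ or $b_\delta$.) This conjugate has length at least $6mN^2$.

Let $\mathcal R$ consist of all cyclic permutations of these words, of the words $(a_\delta b_\delta)^q$, and of their inverses. We claim:

* **(R1)** A common prefix $u$ of distinct $r,r'\in\mathcal R$ satisfies $|u|+2<|r|/40$.
* **(R2)** No $r\in\mathcal R$ is a cyclic permutation of $r^{-1}$. The only proper powers in $\mathcal R$ are the cyclic permutations of the $(a_\delta b_\delta)^{\pm q}$.

Suppose $r$ comes from $W_m$, $r'$ comes from some $W_{m'}$, and they have a common prefix $u$ with $|u|\ge120mN+2$. Cutting $u$ in at most two places leaves a segment of length $40mN$ that lies in a body or inverse body in both words. This segment contains a marker or an inverse marker. The marker determines the relator, its orientation and the cyclic permutation. Since $120mN+4<6mN^2/40$, both claims hold for these relators.

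If $r$ or $r'$ comes from $(a_\delta b_\delta)^q$, then all signs in $u$ agree, and $|u|\le15$. Also, $(a_\delta b_\delta)^q$ and its inverse have opposite signs. This proves the claims.

By (R1), the presentation satisfies the free product condition $C'(1/40)$. The two spare letters allow for consolidation at the ends of a piece. Greendlinger's lemma for free products [LS, Theorem V.9.3] now implies:

* **(Gr)** Every non-empty reduced word that is trivial in $H$ contains a prefix $u$ of some $r\in\mathcal R$ with $|u|>\frac9{10}|r|$.

In particular, letters are non-trivial in $H$, and $[a_\delta,b_\delta]\ne1$. By the third fact above, $W_1(a_\delta,b_\delta^{-1})\ne1$.

*Step 2: torsion.* Let $z$ be a cyclically reduced word of length $\ell\ge2$ that has finite order in $H$. We claim that one of the following holds:

* (i) $z$ is a cyclic permutation of a power of some $a_\delta b_\delta$;
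* (ii) a cyclic permutation of $z$ contains a prefix of some $r\in\mathcal R$ of length greater than $\frac34|r|$.

Apply (Gr) to a power of $z$, obtaining $u$ and $r$. If $\ell>\frac34|r|$, then (ii) holds. Otherwise, since $u$ has period $\ell$, the word $r$ and its cyclic shift by $\ell$ share a prefix of length $|u|-\ell>|r|/40$. They coincide by (R1), so $r$ is a proper power. Then (R2) gives (i).

Now take a shortest word representing a conjugate of an element of order 2 or 3. Minimality excludes (ii), and $\gcd(q,6)=1$ excludes (i). So every element of order 2 or 3 is conjugate to a letter.

*Step 3: if $d$ is a letter and $a_\delta\,gdg^{-1}$ has finite order, then $g\in\langle a_\delta\rangle\langle d\rangle$ and $d\in\{a_\delta,b_\delta^{\pm1}\}$.*

Let $h$ be a shortest word representing an element of $\langle a_\delta\rangle g\langle d\rangle$. Then $z=a_\delta hdh^{-1}$ has finite order. Suppose $h$ is non-empty, so that $z$ is cyclically reduced. The two cyclic neighbours of the displayed $a_\delta$ are mutually inverse, so (i) fails. Let $u$ be the prefix of $r$ given by (ii).

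Deleting the displayed letters $a_\delta$ and $d$ cuts $u$ into at most three segments. Each is a subword of $h^{\pm1}$, so each has length at most $|r|/2$ by minimality of $h$. Choose a longest segment. If there are three, choose the middle one, which is all of $h^{\pm1}$. The inverse of each other segment is a subword of the chosen one. Thus each other segment occurs in both $r$ and $r^{-1}$. By (R1) and (R2), $|u|\le\frac12|r|+\frac2{40}|r|$, which is a contradiction.

So $h$ is empty and $a_\delta d$ has finite order. By Step 2, either $d=a_\delta$ or $d=b_\delta^{\pm1}$.

*Step 4: conclusion.* Since $\gcd(q,6)=1$, both $\bar a$ and $\bar b$ are non-trivial. By Steps 2 and 3, $(\bar a,\bar b)$ is conjugate to some $(a_\delta,b_\delta^{\pm1})$. The sign is positive because $W_1(a_\delta,b_\delta^{-1})\ne1$.

If $ga_\epsilon g^{-1}=a_\delta$, then Step 3 gives $\epsilon=\delta$ and $g\in\langle a_\delta\rangle$. If $g$ also commutes with $b_\delta$, then $g=1$. This proves uniqueness. ∎

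### Proof of Theorem 5.1

List all pairs consisting of a compact open bisection of $\mathcal G$ and one of the symbols $a,b$. Write the list as $(B_m,c^m)_{m\ge1}$, with repetitions allowed and $B_1=\varnothing$.

For $x\in X$, let $H_x$ be the group (5.1) with $\Delta=\mathsf s^{-1}(x)$ and
$$c_{m,\gamma}=\begin{cases}c^m_{\beta\gamma}&\text{if there is }\beta\in B_m\text{ with }\mathsf s(\beta)=\mathsf r(\gamma),\\ 1&\text{otherwise.}\end{cases}$$
Every arrow lies in some compact open bisection. Hence each pair $(a_\gamma,b_\gamma)$ generates $H_x$. In particular, the pair $(a_x,b_x)$ belonging to the unit arrow does. An arrow $\gamma$ from $x$ to $y$ induces an isomorphism $\gamma^*\colon H_y\to H_x$, given by $a_\delta\mapsto a_{\delta\gamma}$ and $b_\delta\mapsto b_{\delta\gamma}$.

These groups have the following locality property.

**(L)** *If a word $w$ satisfies $w(a_x,b_x)=1$ in $H_x$, then $w(a_y,b_y)=1$ in $H_y$ for all $y$ near $x$.*

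Indeed, the equation follows from finitely many relations, involving finitely many arrows. Extend each of these arrows to a continuous local section of $\mathsf s$, extending the unit arrow by units. The sets $\mathsf s(B_m)$ are clopen, and local sections that agree at $x$ agree near $x$. So each relation used is carried to a defining relation of $H_y$ for all nearby $y$.

Let $G\le\prod_xH_x$ be generated by $a=(a_x)_x$ and $b=(b_x)_x$. We have $a^2=b^3=(ab)^q=W_1(a,b)=1$. Since $\gcd(q,6)=1$, the group $G$ is perfect. It is centreless because it surjects onto each $H_x$, and each $H_x$ is centreless by the uniqueness in Lemma 5.2.

If $B_m$ is a clopen subset of $X$, then $W_m(a,b)$ equals $c^m$ on $B_m$ and $1$ elsewhere. By compactness, $G$ therefore consists of all families $(g_x)$ that are locally given by a word in $a_x,b_x$. In the same way, we regard elements of $G^n$ as such families over $X\times[n]$. For a local section $\gamma(y)$ of $\mathsf s$, the families $a_{\gamma(y)}$ and $b_{\gamma(y)}$ are locally given by words $W_m$.

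For $\theta$ in the monoid defined above, put
$$(\theta^*g)_{(x,i)}=\gamma^*\bigl(g_{(\mathsf r\gamma,j)}\bigr),\qquad\text{where }\theta(x,i)=(\gamma,j).$$
By the preceding paragraph, $\theta^*$ is an endomorphism of $G^n$. Also $(\theta_2\theta_1)^*=\theta_1^*\theta_2^*$.

We claim that every $\alpha\in\operatorname{Aut}(G^n)$ has a unique expression $\operatorname{Ad}(h)\circ\theta^*$ with $h\in G^n$. Fix $(x,i)$, and compose $\alpha$ with evaluation at $(x,i)$ to get a surjection $G^n\to H_x$. By Lemma 5.2, its restriction to each factor $G$ is either trivial or onto. Since $H_x$ is non-abelian, exactly one restriction is non-trivial, say the $j$-th. Lemma 5.2 gives unique $\gamma\in\mathsf s^{-1}(x)$ and $h_{(x,i)}\in H_x$ such that this restriction sends $(a,b)$ to the conjugate of $(a_\gamma,b_\gamma)$ by $h_{(x,i)}$. Put $\theta(x,i)=(\gamma,j)$.

These conditions amount to $2n$ equations in $H_x$, one for each generator of $G^n$. Extend $\gamma$ to a local section, and write $h_{(x,i)}$ as a word in $a_x,b_x$. By (L), the equations persist near $x$. Uniqueness then shows that $\theta$ is continuous and that $h$ is locally given by a word. This proves the claim.

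Applying the claim to $\alpha^{-1}$ and using uniqueness shows that $\theta$ is invertible. So $\theta\mapsto(\theta^{-1})^*$ embeds $F_n(\mathcal G)$ in $\operatorname{Aut}(G^n)$ as a complement to $\operatorname{Inn}(G^n)\cong G^n$. The formula for $\theta^*$ is compatible with stabilisation. ∎

## 6. Flux on trees and the proof of Theorem B

Fix $k\ge1$. A *$k$-tree* is a directed tree in which every vertex has $k$ incoming and $k$ outgoing edges, together with, at each vertex, a numbering of each of these two sets by $[k]$. An edge thus has one number at each end, and the two numbers are unrelated. A rooted $k$-tree has no non-trivial automorphism.

Let $X_k$ be the profinite space of isomorphism classes of rooted $k$-trees. Let $\mathcal T_k$ be the groupoid of isomorphism classes of triples $(T,v',v)$, regarded as arrows from $(T,v)$ to $(T,v')$. Prescribing the directions and numbers along the geodesic from $v$ to $v'$ defines a bisection with clopen source and range. Topologise $\mathcal T_k$ as the disjoint union of these bisections. It is an ample groupoid.

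A *local rule* is an isomorphism-invariant rule, defined on all $k$-trees, whose value at a vertex or edge is determined by a ball of fixed radius around it. Place $n$ numbered tokens on each vertex. Then $F_n(\mathcal T_k)$ is the group of local rules that permute the tokens of every $k$-tree, moving them a bounded distance.

A *flow* is a local rule $f$ assigning an integer to each edge. Write $\operatorname{in}f$ and $\operatorname{out}f$ for its sums over the incoming and outgoing edges at a vertex.

For $g\in F_n(\mathcal T_k)$, let $\Phi(g)$ be the flow that counts the tokens crossing an edge forwards, minus those crossing it backwards. Then $\Phi$ is a homomorphism, it is compatible with stabilisation, and $\operatorname{in}\Phi(g)=\operatorname{out}\Phi(g)$.

**Proposition 6.1.** *Every flow $\Phi(g)$ is constant. The resulting homomorphism $\Phi\colon F_n(\mathcal T_k)\to\mathbb Z$ is zero for $n<k$ and onto for $n\ge k$. Its kernel is generated by elements of finite order.*

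For a finite non-empty set $\sigma$ of flows, let $\sigma^+$ and $\sigma^-$ be its pointwise maximum and minimum. Let $\mathcal K_n$ be the simplicial complex of those $\sigma$ that satisfy
$$\operatorname{out}\sigma^+\le n+\operatorname{in}\sigma^-\tag{6.1}$$
at every vertex of every $k$-tree.

**Lemma 6.2.** *Every edge path in $\mathcal K_n$ between constant flows is homotopic, relative to its endpoints, to an edge path through constant flows. Every flow with $\operatorname{in}f=\operatorname{out}f$ is constant.*

*Proof.* An edge cuts a $k$-tree into a tail half $Q$ and a head half $P$. Each half is rooted at its end of the edge and remembers the number of the edge there. Any tail half can be glued to any head half.

The *$d$-truncation* of a half consists of the vertices at distance less than $d$ from the root, with their numberings. Let $\mathcal F_{d,e}$ be the set of flows $f(Q,P)$ that depend only on the $d$-truncation of $Q$ and the $e$-truncation of $P$. Every flow lies in some $\mathcal F_{d,d}$, and $\mathcal F_{0,0}$ is the set of constants.

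Suppose that $e\ge d$ and $e\ge1$. Define $\rho\colon\mathcal F_{d,e}\to\mathcal F_{d,e-1}$ by
$$\rho f(Q,P)=\max\{f(Q,\tilde P):\tilde P\text{ and }P\text{ have the same }(e-1)\text{-truncation}\}.$$
The operator $\rho$ is monotone, fixes constants, and satisfies $\rho f\ge f$.

Let $\sigma\subset\mathcal F_{d,e}$ be a simplex, and consider a vertex $v$ of a $k$-tree. Simultaneously replace the head halves of all $k$ outgoing edges at $v$ by halves attaining the maxima that define $\rho(\sigma^+)$. The $d$-truncations of the tail halves of these edges are unchanged. For the incoming edges at $v$, the tail halves and the $e$-truncations of the head halves are also unchanged. So (6.1) in the new tree gives
$$\operatorname{out}\rho(\sigma^+)\le n+\operatorname{in}\sigma^-\tag{6.2}$$
at $v$ in the original tree. Consequently $\sigma\cup\rho\sigma$ is a simplex. Applying $\rho$ to an edge path in $\mathcal F_{d,e}$ with constant endpoints therefore preserves its homotopy class.

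If $d>e$, we argue symmetrically. We take the minimum over tail halves with the same $(d-1)$-truncation, and modify the incoming edges at $v$. This moves the path into $\mathcal F_{d-1,e}$. Alternating the two operations brings the path into $\mathcal F_{0,0}$.

Finally, suppose $\operatorname{in}f=\operatorname{out}f$. Take $n=0$ and $\sigma=\{f\}$ in (6.2). This gives $\operatorname{out}\rho f\le\operatorname{out}f$, and since $\rho f\ge f$ we get $\rho f=f$. The symmetric operation also fixes $f$. Hence $f\in\mathcal F_{0,0}$. ∎

*Proof of Proposition 6.1.* By Lemma 6.2, $\Phi(g)$ is constant.

Suppose $n\ge k$. For $j\le k$, send token $j$ along outgoing edge $j$, and give it the incoming number of that edge. Fix all other tokens. This defines an element with $\Phi=1$.

For the remaining assertions, let $\mathcal M$ be the following groupoid. An object is a local rule $\mu$ assigning a non-negative integer to each vertex; we picture $\mu(v)$ numbered tokens at $v$. A morphism is a local rule giving a bijection of tokens with bounded displacement. The automorphism group of the constant object $n$ is $F_n(\mathcal T_k)$.

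In each automorphism group of $\mathcal M$, take the subgroup generated by the elements of finite order. These subgroups are preserved by conjugation, so we may form the quotient groupoid $\overline{\mathcal M}$. An automorphism that keeps every token at its vertex has finite order, so it is trivial in $\overline{\mathcal M}$.

A vertex $f$ of $\mathcal K_n$ gives an object $\mu_f=n+\operatorname{in}f-\operatorname{out}f$. A *step* from $f$ to $f'$ is a morphism $\mu_f\to\mu_{f'}$ with two properties:

* each token crosses at most one edge;
* each edge $\varepsilon$ is crossed by exactly $|f'(\varepsilon)-f(\varepsilon)|$ tokens, all in the direction given by the sign of $f'(\varepsilon)-f(\varepsilon)$.

Any two steps from $f$ to $f'$ differ by renumbering the tokens at each vertex, before and after the move. So they agree in $\overline{\mathcal M}$.

Steps exist and compose correctly within each simplex $\sigma$. To see this, take $n+\operatorname{in}\sigma^--\operatorname{out}\sigma^+$ idle tokens at each vertex. Take one further token $(\varepsilon,j)$ for each edge $\varepsilon$ and each integer $j$ with $\sigma^-(\varepsilon)<j\le\sigma^+(\varepsilon)$. For $f\in\sigma$, place $(\varepsilon,j)$ at the head of $\varepsilon$ if $j\le f(\varepsilon)$, and at the tail otherwise. This puts $\mu_f$ tokens at each vertex, and we number them by a local rule. The passages between these placements are steps, and they compose exactly. We thus obtain a functor from the edge-path groupoid of $\mathcal K_n$ to $\overline{\mathcal M}$.

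Every $g\in F_n(\mathcal T_k)$ is a composite of steps along an edge path from $0$ to $\Phi(g)$. Indeed, let each token walk along the geodesic to its destination, in rounds. In odd rounds, every token whose next move is forwards makes that move. In even rounds, every token whose next move is backwards makes that move. The process ends after boundedly many rounds. At intermediate times, we number the tokens at a vertex by their routes and original numbers.

Let $f$ and $f'$ be the accumulated flows before and after a round. In an odd round, $f'\ge f$ and $\operatorname{out}(f'-f)\le\mu_f$. In an even round, $f'\le f$ and $\operatorname{in}(f-f')\le\mu_f$. In both cases this is exactly (6.1) for $\{f,f'\}$.

By Lemma 6.2, the resulting path is homotopic to one through constants. A set of constants is a simplex precisely when its diameter is at most $n/k$. For $n<k$ the subcomplex of constants is discrete, so $\Phi(g)=0$. For $n\ge k$ it is simply connected, because each edge is homotopic to a path of edges between consecutive integers.

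In either case, if $\Phi(g)=0$ then the path is a null-homotopic loop. So $g$ is trivial in $\overline{\mathcal M}$; that is, $g$ is a product of elements of finite order. Conversely, elements of finite order lie in $\ker\Phi$. ∎

### Proof of Theorem B

Choose a countable family $(k_j)$ of positive integers with $\#\{j:k_j\le n\}=\beta_n$ for all $n$. Let $\mathcal G$ be the disjoint union of the groupoids $\mathcal T_{k_j}$, with one extra unit $\infty$ that has trivial isotropy. The basic neighbourhoods of $\infty$ consist of $\infty$ and all but finitely many of the $X_{k_j}$. This is an ample groupoid.

Over $\infty$, an element of $F_n(\mathcal G)$ is a permutation of $[n]$. By continuity it is the same permutation, with unit arrows, over almost all the $X_{k_j}$. So the group $G$ given by Theorem 5.1 satisfies
$$\operatorname{Aut}(G^n)\cong G^n\rtimes\Bigl(\bigl(\textstyle\bigoplus_jF_n(\mathcal T_{k_j})\bigr)\rtimes\Sigma_n\Bigr).$$

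The homomorphisms $\Phi$ for the indices $j$ with $k_j\le n$ combine to give
$$\Psi_n\colon\operatorname{Aut}(G^n)\longrightarrow\mathbb Z^{\beta_n}.$$
By Proposition 6.1, $\Psi_n$ is onto. It splits, because elements of different summands commute. Its kernel is generated by $G^n$, by $\Sigma_n$, and by the kernels of $\Phi$ in the summands. All of these are generated by elements of finite order. Hence $H_1(\operatorname{Aut}(G^n);\mathbb Q)\cong\mathbb Q^{\beta_n}$.

The maps $\Psi_n$ carry stabilisation to the coordinate inclusion $\mathbb Z^{\beta_n}\to\mathbb Z^{\beta_{n+1}}$. Since $\Psi_{n+1}$ splits, surjectivity of stabilisation on $H_i$ would imply surjectivity of $H_i(\mathbb Z^{\beta_n})\to H_i(\mathbb Z^{\beta_{n+1}})$. For $\beta_n=n$ and $1\le i\le n+1$ this is false, both integrally and rationally, because $\binom ni<\binom{n+1}i$. ∎
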